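\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\lin}{{\rm lin}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Gaussian equivalence for random neural networks\\ of arbitrary depth}
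\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A wide neural network with frozen random weights is expected to act on a random input like a linear network with independent Gaussian noise in each layer. We prove this for Gaussian weights, any fixed depth and widths of order $N$. The activations need not be odd or smooth, and the input only has to satisfy a Poincar\'e inequality. The covariance matrices of the two networks differ by $O(1)$ in Frobenius norm. This is optimal, and was conjectured by Schr\"oder, Dmitriev, Cui and Loureiro. Linear readouts of the two networks have asymptotically the same distribution, simultaneously for all readout vectors that satisfy an explicit delocalization condition. We deduce the universality of the training and test errors for convex losses. The main new estimate improves the Lipschitz constant of the nonlinear part of a readout, as a function of the weights, from the Euclidean norm of the readout vector to its maximum norm.
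\end{abstract}

{\bf AMS Subject Classification:} 60B20, 60F05, 68T07

\medskip

{\it Keywords:} Deep random features, Gaussian equivalence, universality.

\section{Introduction}

The Gaussian equivalence principle says that a wide layer $\sigma(Wx)$, with frozen random weights $W$ and a random input $x$, behaves like $\mu+\kappa Wx+Z$, where $Z$ is independent Gaussian noise. It emerged from the study of random feature models \cite{PW,MM,GMKZ}, and for one hidden layer with Gaussian input it is a theorem \cite{GLR,HL,MS}. Its application to a learning problem has three steps:

\begin{enumerate}
\item Linearization of the covariance matrix of the features.
\item A central limit theorem for linear readouts, uniform in the readout vector.
\item Comparison with a learning problem whose features are Gaussian.
\end{enumerate}

\noindent
Step 3 depends little on the model \cite{MS}. The proofs of Steps 1 and 2, however, use that $Wx$ is exactly Gaussian, and this is lost after the first layer. For a network $Y_\ell=\sigma_\ell(W_\ell Y_{\ell-1})$ with centered layers and widths of order $N$, Cui, Krzakala and Zdeborov\'a \cite{CKZ} predicted that the output is Gaussian and that the covariance $\Omega_\ell$ of $Y_\ell$ is described by a recursion
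\begin{equation}\label{rec}
\Omega^\lin_\ell=\kappa_\ell^2\,W_\ell\,\Omega^\lin_{\ell-1}W_\ell^T+\Gamma_\ell I
\end{equation}
with explicit scalars $\kappa_\ell,\Gamma_\ell$. Schr\"oder, Cui, Dmitriev and Loureiro \cite{SCDL,SDCL} conjectured that $\|\Omega_\ell-\Omega^\lin_\ell\|_F=O(1)$ at every depth, while each of the two matrices has Frobenius norm of order $\sqrt N$. They also conjectured that, for convex losses, the test error of a trained readout is that of the corresponding Gaussian model.

In this paper we carry out all three steps for networks of any fixed depth with Gaussian weights. The only property of the earlier layers that we use is the Poincar\'e inequality, which passes from one layer to the next. All Gaussian computations are done in the weights of the new layer.

The main difficulty is the uniformity in Step 2. It is needed because a trained readout vector $\theta$ depends on the weights. For a fixed $\theta$ one can average over the weights, and the units then become independent. But there are $e^{CN}$ essentially different vectors $\theta$, and the obvious concentration bound for the characteristic function, $e^{-ct^2N}$ for a deviation $t$, is too weak for a union bound. We subtract from each unit its own mean and its own mean slope. The derivative of the remainder with respect to the weights is then a sum of centered terms, and their cancellation reduces the Lipschitz constant from $|\theta|$ to $\max_i|\theta_i|$. The resulting concentration is strong enough for all delocalized vectors at once.

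\section{Main results}

We fix integers $L,q\ge1$ and constants $K\ge1$, $v_0>0$. The large parameter is $N$, and all the dimensions $d_\ell,p_\ell$ below are at most $KN$. Constants $C,c$ may depend on the fixed parameters, but not on $N$. We write $|\cdot|$ and $|\cdot|_\infty$ for the Euclidean and maximum norms, and $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms.

The {\it input} is a random vector $x\in\R^{d_0}$. The average over the input, with the weights frozen, is denoted by $\av{\cdot}$. The symbols $\Var$, $\Cov$ and the $L^r$ norms $\|\cdot\|_r$ refer to this average, and $\bar U:=U-\av U$. We assume the Poincar\'e inequality
\begin{equation}\label{PI}
\Var F(x)\le K\av{|\nabla F(x)|^2}
\end{equation}
for all $F\in C^1$ with bounded gradient. It holds for Gaussian vectors with covariance at most $KI$. It passes, with constant $K\Lambda^2$, to images under $\Lambda$-Lipschitz maps. Applying it to $|\bar F|^{r/2}$ and using truncation, H\"older's inequality and induction on $r$ gives the standard extension
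\begin{equation}\label{PIr}
\|\bar F\|_r\le C_r\|\nabla F\|_r,\qquad r\ge2,
\end{equation}
for gradients of polynomial growth. For Gaussian vectors, \eqref{PIr} also holds for locally Lipschitz $F$.

An {\it activation} is a $K$-Lipschitz function $\sigma:\R\to\R$ whose derivative has total variation at most $K$ on every interval of length one. Examples are $\tanh t$, $|t|$ and the rectifier $\max(t,0)$.

The {\it weights} $G_1,\dots,G_L$ are independent of each other and of $x$. The matrix $G_\ell$ has size $p_\ell\times d_\ell$ and i.i.d.\ $\mathcal N(0,1/N)$ entries. The {\it network} is defined by $S_0=x$ and
\begin{equation}\label{net}
Y^a_\ell=\sigma^a_\ell\big(G_\ell A^a_\ell S_{\ell-1}+b^a_\ell\big),\quad 1\le a\le q,
\qquad S_\ell=(S_{\ell-1},Y^1_\ell,\dots,Y^q_\ell),
\end{equation}
where the activations act entrywise. The matrices $A^a_\ell$ satisfy $\|A^a_\ell\|\le K$. Both $A^a_\ell$ and the biases $b^a_\ell$ may be arbitrary measurable functions of $G_1,\dots,G_{\ell-1}$. The vector $S_\ell$ records the input and all layers up to $\ell$, and we set
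$$
m_\ell:=\av{S_\ell},\qquad \Omega_\ell:=\Cov(S_\ell).
$$

The usual fully connected network has $q=1$, with $A_\ell$ a multiple of the projection onto the previous layer. Other choices of $A_\ell$ give skip connections, or several independent networks with the same input. The case $q=2$ contains the pairs of Gaussian {\it rainbow networks} of \cite{GMRM,SDCL}. There the $i$-th rows of two weight matrices are jointly Gaussian, with a covariance that may depend on the earlier layers, and $A^1_\ell,A^2_\ell$ are read off from the square root of this covariance.

\bigskip

We next define the equivalent linear network. The letter $\zeta$ always denotes a standard normal variable. For an activation $\sigma$, $h\in\R$ and $v>0$, let
\begin{equation}\label{coef}
\begin{aligned}
\mu(h,v)&:=\E\,\sigma(h+\sqrt v\zeta),&
\kappa(h,v)&:=v^{-1/2}\,\E\,\zeta\sigma(h+\sqrt v\zeta),\\
\nu(h,v)&:=v^{-1}\,\E\,(\zeta^2-1)\sigma(h+\sqrt v\zeta),\quad&
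\rho_{h,v}(t)&:=\sigma(h+t)-\mu(h,v)-\kappa(h,v)t .
\end{aligned}
\end{equation}
We call $\rho_{h,v}$ the {\it residual}. For activations $\sigma^1,\dots,\sigma^q$, a vector $h\in\R^q$ and a $q\times q$ covariance matrix $V$ with positive diagonal, let
$$
\Gamma^{ab}(h,V):=\E\,\rho^a_{h^a,V^{aa}}(\xi^a)\,\rho^b_{h^b,V^{bb}}(\xi^b),\qquad \xi\sim\mathcal N(0,V).
$$
Put $S^\lin_0=x$. Given $S^\lin_{\ell-1}$, with mean $m^\lin_{\ell-1}$ and covariance $\Omega^\lin_{\ell-1}$, define
\begin{equation}\label{hV}
h^a_\ell:=G_\ell A^a_\ell m^\lin_{\ell-1}+b^a_\ell,\qquad
V^{ab}_\ell:=\frac1N\tr A^a_\ell\,\Omega^\lin_{\ell-1}(A^b_\ell)^T .
\end{equation}
Let $\mu^a_\ell,\kappa^a_\ell,\nu^a_\ell$ be the vectors whose $i$-th entries are the coefficients \eqref{coef} of $\sigma^a_\ell$ at $(h^a_{\ell,i},V^{aa}_\ell)$. Let $D^a_\ell:=\diag(\kappa^a_\ell)$ and $\Gamma_{\ell,i}:=\Gamma((h^a_{\ell,i})_a,V_\ell)$. The {\it linear network} is
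\begin{equation}\label{linnet}
Y^{a,\lin}_\ell=\mu^a_\ell+D^a_\ell G_\ell A^a_\ell\bar S^\lin_{\ell-1}+Z^a_\ell,\qquad
S^\lin_\ell=(S^\lin_{\ell-1},Y^{1,\lin}_\ell,\dots,Y^{q,\lin}_\ell).
\end{equation}
Given the weights, the vectors $(Z^a_{\ell,i})_{a\le q}\sim\mathcal N(0,\Gamma_{\ell,i})$ are independent of each other and of $x$, and they are included in the average $\av\cdot$. For a fully connected network with odd activations, no biases and $\av x=0$, all shifts $h_\ell$ vanish and the covariance of $Y^\lin_\ell$ obeys \eqref{rec}.

We work on the event
$$
\cE:=\{V^{aa}_\ell\ge v_0\ \text{ for all }\ell,a\}.
$$
A statement holds {\it with high probability} if it fails with probability at most $C_kN^{-k}$ for every $k$. It holds with high probability {\it on $\cE$} if the part of $\cE$ where it fails obeys this bound.

The event $\cE$ only excludes degenerate networks. Consider a fully connected network with fixed nonconstant activations, widths comparable with $N$, $\tr\Omega_0\ge cN$ and $|m_0|^2+|b_\ell|^2\le CN$. Then $\cE$ holds with high probability if $v_0$ is small. Indeed, by induction on $\ell$ and concentration of Gaussian quadratic forms, the variance of $Y^\lin_{\ell,i}$ is that of $\sigma_\ell(h_{\ell,i}+V_\ell^{1/2}\zeta)$ up to $o(1)$, and at least half of the shifts are bounded since $|h_\ell|^2\le CN$.

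\begin{theorem}[Linearization of the covariance]\label{thm:cov}
For every $r\ge1$,
\begin{equation}\label{eq:cov}
\E\,{\bf 1}_\cE\Big(\|\Omega_L-\Omega^\lin_L\|_F+|m_L-m^\lin_L|\Big)^r\le C_r .
\end{equation}
\end{theorem}

The matrix $\Omega_L$ contains the covariances between all pairs of layers. Thus Theorem \ref{thm:cov} proves the conjecture of \cite[Section 4]{SDCL} for Gaussian rainbow networks of any two depths; see also the remark at the end of Section \ref{sec:red}. The order of the bound is optimal. For one rectifier layer with $p_1=d_0=N$ and standard Gaussian input, the $i$-th diagonal entry of the difference is $(\frac14-\frac1{2\pi})(|g_i|^2-1)$, where $g_i$ is the $i$-th row of $G_1$. The sum of the squares of these entries has a positive limit.

\bigskip

Now consider a readout $\theta\cdot\bar S_L$. Write $\theta=(u,\theta^1_L,\dots,\theta^q_L)$ according to \eqref{net}, and set
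\begin{equation}\label{back}
\theta':=u+\sum_a(D^a_LG_LA^a_L)^T\theta^a_L .
\end{equation}
Then $\theta\cdot\bar S^\lin_L=\theta'\cdot\bar S^\lin_{L-1}+\sum_a\theta^a_L\cdot Z^a_L$. Repeating this with $\theta'$ defines vectors $\theta^a_\ell$ for all $\ell$; they are the coefficients of the noises $Z^a_\ell$ in the readout. We measure delocalization by the seminorm
\begin{equation}\label{delta}
\delta(\theta):=\max_{\ell,a}\,\max\big\{|\theta^a_\ell|_\infty,\ N^{-1/2}|\nu^a_\ell\cdot\theta^a_\ell|\big\}.
\end{equation}

\begin{theorem}[Gaussian equivalence]\label{thm:clt}
Fix $R>0$ and $0<\gamma<1/4$. With high probability on $\cE$, the bound
\begin{equation}\label{eq:clt}
\Big|\av{e^{i\theta\cdot\bar S_L}}-\av{e^{i\theta\cdot\bar S^\lin_L}}\Big|\le C\big(\delta(\theta)+N^{-1/2}\big)^\gamma
\end{equation}
holds simultaneously for all $\theta$ with $|\theta|\le R$. If all activations are $C^2$ with $|\sigma''|\le K$, the same holds for every $\gamma<1$.
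\end{theorem}

If $x$ is Gaussian, the second term in \eqref{eq:clt} equals $\exp(-\frac12\theta\cdot\Omega^\lin_L\theta)$. A readout with independent $\mathcal N(0,1/N)$ entries has $\delta(\theta)\le N^{-1/2+\e}$ with high probability, so the theorem contains \cite[Conjecture 3.3]{CKZ} and identifies the variance. Normality in one random direction could also be derived from classical results on typical projections \cite{DF}. The content of Theorem \ref{thm:clt} is that $\theta$ may depend on the weights in any way.

\medskip\noindent
{\bf Remark.} The smallness of $|\theta|_\infty$ alone is not sufficient. Let $x$ be standard Gaussian in $\R^N$. Take a rectifier layer of width $\alpha N$ followed by a linear layer of width $N$, and read out the second layer with the first column $\theta$ of $G_2$. Then $|\theta|_\infty\to0$, but $G_2^T\theta$ is within $C\sqrt\alpha$ of the first coordinate vector. For small $\alpha$ the readout is close to a centered rectified Gaussian variable, so it is not Gaussian. The second term in \eqref{delta} is also needed. For one layer of width $N$ with $\sigma(t)=|t|$ and $\theta=N^{-1/2}(1,\dots,1)$, the Hermite expansion shows that the true variance exceeds the linearized one by at least $1/\pi+o(1)$.

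\bigskip

Finally we state the application to learning. Write $S=S_L$, $\Omega=\Omega_L$, and let $\cS,\cT$ be deterministic subspaces of the space in which $S$ lies. Typically they consist of the coordinates of the last layers of a student network and of a teacher network. Let $\theta_*\sim\mathcal N(0,P_\cT/N)$, where $P_\cT$ is the orthogonal projection onto $\cT$. Let $S^{(1)},\dots,S^{(n)}$ come from independent inputs, where $N/K\le n\le KN$. The labels are $y_j=f_*(\theta_*\cdot\bar S^{(j)},\zeta_j)$ with independent standard normal $\zeta_j$. The empirical risk and the test error are
$$
\cR(\theta):=\frac1n\sum_{j=1}^n\phi\big(\theta\cdot\bar S^{(j)},y_j\big)+J(\theta),\qquad
T(\theta):=\E_\zeta\big\langle\psi\big(\theta\cdot\bar S,f_*(\theta_*\cdot\bar S,\zeta)\big)\big\rangle ,
$$
and $\wh\theta$ is the minimizer of $\cR$ over $\cS$. Define $\cR^\lin,T^\lin,\wh\theta^\lin$ in the same way from $S^\lin=S^\lin_L$, with the same weights and the same $\theta_*$.

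Call $F$ {\it pseudo-Lipschitz} if $|F(0)|\le K$ and $|F(z)-F(z')|\le K(1+|z|+|z'|)|z-z'|$. We assume that $\phi,\psi,f_*$ do not depend on $N$ and that
\begin{itemize}
\item $\phi\ge0$ and $\psi$ are pseudo-Lipschitz, and $\phi$ is convex in its first argument;
\item $f_*$ is measurable and $|f_*(z)|\le K(1+|z|)$;
\item $J$ is even and pseudo-Lipschitz, and $J(\theta)-\lambda|\theta|^2/2$ is convex for a fixed $\lambda>0$.
\end{itemize}
This covers the square, logistic and hinge losses, labels given by a sign, and the ridge and elastic net penalties.

\begin{theorem}[Universality of the errors]\label{thm:erm}
Let $x$ be Gaussian. Suppose that, with probability tending to one, $\cE$ holds and $\tr P_\cT\Omega^\lin_L\ge v_0N$. Assume one of the following:

(a) the activations are odd, the biases vanish and $\av x=0$;

(b) $f_*(-z)=-f_*(z)$ and $\phi(-z)=\phi(z)$ for all $z\in\R^2$.

\noindent Then, in probability as $N\to\infty$,
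$$
\cR(\wh\theta)-\cR^\lin(\wh\theta^\lin)\to0,\qquad T(\wh\theta)-T^\lin(\wh\theta^\lin)\to0 .
$$
\end{theorem}

No delocalization constraint is imposed on $\wh\theta$. The features $\bar S^\lin$ are exactly Gaussian, and Gaussian problems of this type are analyzed in \cite{LGC}. Under the stated growth and symmetry conditions, Theorem \ref{thm:erm} proves the universality conjectured in \cite{SCDL} for general student and teacher architectures.

\bigskip

We close this section with a review of related work. For one layer with Gaussian input, central limit theorems for readouts were proved by Goldt et al.\ \cite{GLR}, Hu and Lu \cite{HL}, and Montanari and Saeed \cite{MS}. The last two papers deduce the universality of the errors. A deep version of the principle was conjectured in \cite{GLR}, also for trained networks. We do not treat trained or non-Gaussian weights, or a depth that grows with $N$.

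For deep networks, one group of results fixes a sample of inputs and uses the randomness of the weights. In this way Fan and Wang \cite{FW} found the spectra of the Gram matrices of the layers. The paper \cite{SCDL} obtained deterministic equivalents for their resolvents, and the test error of ridge regression when teacher and student share their features. Bosch, Panahi and Hassibi \cite{BPH} compared deep random features with the linear network for odd activations and smooth losses. The labels are held fixed in their comparison, and their test error also concerns the square loss with shared features. Camilli, Tieplova, Bergamin and Barbier \cite{CTBB} proved the reduction of Bayes-optimal learning to a linear model that was predicted in \cite{CKZ}. These results do not identify the covariance matrix or the distribution of the features for frozen weights. The Frobenius bound for the covariance was obtained in \cite{SDCL}, by Wiener chaos expansions in the input, for at most two hidden layers. For recurrent networks, a similar smallness of the correlations between residuals has been derived by cavity arguments \cite{SH,Cl}.

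Our proofs use several known techniques. Hermite expansions of nonlinear random matrices were used in \cite{CS}, and the computation with two independent inputs is classical for random projections \cite{DF}. Bounds on third moments by the Poincar\'e inequality, as in \eqref{third}, appear in \cite{El}. Concentration in the projection matrix is combined with entropy bounds in \cite{Me}. Steps 3 and 4 of the next section follow the scheme of \cite{HL,MS}. For Gaussian concentration and hypercontractivity we refer to \cite{Le,Ja}.

\medskip\noindent
{\bf Notation.} We write $U=\cO(a)$ if $\E|U|^r\le C_ra^r$ for every $r$, uniformly in all indices. Such bounds can be added and multiplied. They imply $|U|\le N^\e a$ with high probability for any fixed $\e>0$. We put $K_1:=2\sqrt K+2$, so that $\P(\|G_\ell\|>K_1)\le e^{-N}$. Also $\|G_\ell\|=\cO(1)$.

\section{Proof of universality}

In this section we derive Theorem \ref{thm:erm} from Theorems \ref{thm:cov} and \ref{thm:clt}.

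By a diagonal argument there is a sequence $R_N\to\infty$ such that, with probability tending to one, the weights have the following properties. The left side of \eqref{eq:clt} is at most $1/R_N$ whenever $|\theta|\le R_N$ and $\delta(\theta)\le N^{-1/6}$; the event $\cE$ holds; $\|G_\ell\|\le K_1$ for all $\ell$; and the traces of $P_\cT\Omega$ and $P_\cT\Omega^\lin_L$ are at least $v_0N/2$. We fix any sequence of such weights. In the rest of the section, $\P$ and $\E$ refer to the remaining randomness.

Both $\bar S$ and $\bar S^\lin$ are now centered $C$-Lipschitz images of standard Gaussian vectors. Moreover,
\begin{equation}\label{frame}
\delta(\theta)=\max_{u\in\mathcal U}|u\cdot\theta|
\end{equation}
for a set $\mathcal U$ of at most $CN$ vectors of norm at most $C$. In either model, let ${\bf S}$ be the matrix whose rows are the centered samples, and put
$$
M:=1+|\theta_*|+n^{-1/2}\big(\|{\bf S}\|+|(\zeta_j)_j|\big).
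$$
By Gaussian concentration and a net argument, $M=\cO(1)$, and $M\le C$ with high probability. Since $\lambda|\wh\theta|^2/2\le\cR(0)-J(0)\le CM^4$, there is a constant $R\ge1$ such that $|\wh\theta|,|\theta_*|\le R$ with high probability. Define the convex set
$$
\Theta:=\{\theta:\ |\theta|\le R,\ \delta(\theta)\le N^{-1/5}\}.
$$
By \eqref{frame}, $\theta_*\in\Theta$ with high probability. For any fixed continuous $\Phi:\R^k\to\R$ of polynomial growth,
\begin{equation}\label{joint}
\sup_{\theta^1,\dots,\theta^k\in\Theta}\Big|\big\langle\Phi\big((\theta^j\cdot\bar S)_j\big)\big\rangle-\big\langle\Phi\big((\theta^j\cdot\bar S^\lin)_j\big)\big\rangle\Big|\to0 .
\end{equation}
Indeed, along any choice of the $\theta^j$ we may pass to a subsequence on which the Gaussian vector $(\theta^j\cdot\bar S^\lin)_j$ converges in law. By our choice of weights and L\'evy's continuity theorem, $(\theta^j\cdot\bar S)_j$ has the same limit. All moments are bounded, so \eqref{joint} follows.

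\medskip\noindent
Step 1. {\it Reduction to Lipschitz $f_*$.} Given $S$, the variable $\theta_*\cdot\bar S$ is centered Gaussian with variance $|P_\cT\bar S|^2/N$. By \eqref{PIr}, this variance has bounded moments and lies in a fixed interval $[v_0/4,C_0]$ with probability tending to one. For variances in this interval, the Gaussian density is at most a constant times the density with variance $C_0$. Hence, for each $\tau\in(0,1)$, truncation and mollification give a Lipschitz function $f'_*$, bounded by $2K(1+|z|)$ and odd if $f_*$ is odd, whose labels satisfy $\E|y_j-y'_j|^2\le\tau^2+o(1)$. We may take the same $R$ for all these functions. By the Schwarz inequality,
$$
\E\sup_{|\theta|\le R}\big(|\cR(\theta)-\cR'(\theta)|+|T(\theta)-T'(\theta)|\big)\le C\tau+o(1).
$$
When $\wh\theta,\wh\theta',\theta_*$ lie in the ball of radius $R$, strong convexity gives $\lambda|\wh\theta-\wh\theta'|^2\le2\sup_{|\theta|\le R}|\cR-\cR'|$, and $T$ is $C$-Lipschitz on this ball. These constants do not depend on $\tau$, and the same bounds hold in the linear model. We may therefore assume that $f_*$ is Lipschitz.

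\medskip\noindent
Step 2. {\it Delocalization of the minimizer.} Let $|\theta|\le R$ and $|s|\le1$. Regard $\cR(\theta)+sT^\lin(\theta)$ as a function of the standard Gaussian variables that generate the samples, the $\zeta_j$ and $\sqrt N\theta_*$. Its local Lipschitz constant is at most $CM^3N^{-1/2}$. This bound passes to a minimum over $\theta$. Hence \eqref{PIr} gives
\begin{equation}\label{conc}
\min_{\mathcal B}(\cR+sT^\lin)-\E\min_{\mathcal B}(\cR+sT^\lin)=\cO(N^{-1/2})
\end{equation}
for every nonempty deterministic closed subset $\mathcal B$ of the ball of radius $R$.

For a unit vector $u\in\cS$ and $|t|\le R$, let
$$
F_u(t):=\min\{\cR(\theta):\ \theta\in\cS,\ |\theta|\le R,\ u\cdot\theta=t\}.
$$
Then $F_u(t)$ and $F_u(-t)$ have the same law. In case (a) this follows by changing the signs of $\theta$, $\theta_*$ and the samples. In case (b) we change the signs of $\theta$, $\theta_*$ and the $\zeta_j$. Thus $F_u(t)-F_u(-t)=\cO(N^{-1/2})$ by \eqref{conc}.

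On the other hand, $F_u(t)-\lambda t^2/2$ is convex, and $F_u$ is minimal at $u\cdot\wh\theta$ if $|\wh\theta|\le R$. In this case $|u\cdot\wh\theta|\ge t>0$ implies $|F_u(t)-F_u(-t)|\ge2\lambda t^2$. Taking $t=N^{-2/9}$, we get $|u\cdot\wh\theta|\le N^{-2/9}$ with high probability. Apply this to the normalized projections onto $\cS$ of the vectors of $\mathcal U$. It follows that $\wh\theta\in\Theta$ with high probability. The same proof applies to $\wh\theta^\lin$.

\medskip\noindent
Step 3. {\it Comparison of the minima.} For fixed $|s|\le1$, let $F(s)$ and $F^\lin(s)$ be the minima of $\cR+sT^\lin$ and $\cR^\lin+sT^\lin$ over $\Theta\cap\cS$. We claim that
\begin{equation}\label{Fs}
F(s)-F^\lin(s)\to0\quad\text{in probability}.
\end{equation}
By \eqref{conc}, it suffices to compare the conditional expectations given $\theta_*$, uniformly in $\theta_*\in\Theta$. Let $\mathcal N_\tau$ be a $\tau$-net in $\Theta\cap\cS$ with at most $(C/\tau)^{CN}$ points. For $\beta>0$, the quantity
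\begin{equation}\label{soft}
-\frac1{\beta n}\log\sum_{\theta\in\mathcal N_\tau}\exp\big(-\beta n[\cR(\theta)+sT^\lin(\theta)]\big)
\end{equation}
differs from $F(s)$ by at most $C\tau+C\beta^{-1}\log(C/\tau)$ in conditional expectation. It is therefore enough to compare \eqref{soft} in the two models for fixed $\tau$ and $\beta$.

We replace the samples one at a time. The $j$-th sample enters \eqref{soft} through an additive term $-(\beta n)^{-1}\log U$, where
$$
U=\int e^{-\beta\phi(\theta\cdot\bar S^{(j)},\,y_j)}\pi({\rm d}\theta)
$$
and $\pi$ is a probability measure on $\mathcal N_\tau$ that does not depend on this sample. Condition on the other samples. By Jensen's inequality $0\le-\log U\le\beta\int\phi\,{\rm d}\pi$, so $\E(\log U)^2\le C\beta^2$. Replacing $\log U$ by $\max\{\log U,-B\}$ thus costs at most $C\beta^2/B$ in expectation. The latter function is a uniform limit of polynomials on $[0,1]$. Each moment $\E U^k$ is a $\pi^{\otimes k}$-average of expectations of a fixed bounded continuous function of $(\theta^1\cdot\bar S,\dots,\theta^k\cdot\bar S,\theta_*\cdot\bar S)$. By \eqref{joint} it changes by $o(1)$ under the replacement, uniformly in $\pi$. Each replacement therefore changes the expectation of \eqref{soft} by $o(1/n)$, which proves \eqref{Fs}.

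\medskip\noindent
Step 4. {\it The two errors.} Step 2 and \eqref{Fs} with $s=0$ give the claim for $\cR$. If $\wh\theta,\theta_*\in\Theta$, then $\cR(\theta)\ge\cR(\wh\theta)+\lambda|\theta-\wh\theta|^2/2$ on $\cS$ and $T^\lin$ is $C$-Lipschitz on $\Theta$. Hence
$$
sT^\lin(\wh\theta)-Cs^2\le F(s)-F(0)\le sT^\lin(\wh\theta),
$$
and the same holds in the linear model. Letting first $N\to\infty$ and then $s\downarrow0$, we obtain $T^\lin(\wh\theta)-T^\lin(\wh\theta^\lin)\to0$ from \eqref{Fs}. Finally, $T(\wh\theta)-T^\lin(\wh\theta)\to0$ by \eqref{joint}. This proves Theorem \ref{thm:erm}. \qed

\section{Reduction to a single layer}\label{sec:red}

We now state two results on one layer and deduce Theorems \ref{thm:cov} and \ref{thm:clt} from them. Their proofs occupy Sections \ref{sec:mom} and \ref{sec:clt}.

Let $S$ be any random vector of dimension at most $CN$ that satisfies a Poincar\'e inequality with constant $C$. Let $A^a,b^a$ be deterministic, with $\|A^a\|\le K$. Let $G$ be a weight matrix as in Section 2, independent of $S$, with rows $g_i$. Put
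\begin{equation}\label{exact}
X^a:=A^a\bar S,\qquad h^a:=GA^a\av S+b^a,\qquad V^{ab}:=\frac1N\av{X^a\cdot X^b},\qquad v^a:=V^{aa}.
\end{equation}
Then $v^a\le C$, and we assume that $v^a\ge v_0/2$. Let $\mu^a_i,\kappa^a_i,\nu^a_i,\rho^a_i$ be given by \eqref{coef} at $(h^a_i,v^a)$. Let $D^a:=\diag(\kappa^a)$ and $\Gamma_i:=\Gamma(h_i,V)$, where $h_i=(h^a_i)_a$. The new layer has the exact decomposition
\begin{equation}\label{dec}
\sigma^a(GA^aS+b^a)=\mu^a+D^aGX^a+\Delta^a,\qquad \Delta^a_i:=\rho^a_i(g_i\cdot X^a).
\end{equation}
We omit the index $a$ when only one value is involved.

\begin{proposition}\label{prop:cov}
For all $a,b$,
$$
|\av{\Delta^a}|+\|\Cov(\Delta^a,S)\|_F+\big\|\Cov(\Delta^a,\Delta^b)-\diag\big((\Gamma^{ab}_i)_i\big)\big\|_F=\cO(1).
$$
\end{proposition}

For $\theta=(\theta^1,\dots,\theta^q)$ write $\theta_i=(\theta^a_i)_a\in\R^q$ and
$$
\delta_1(\theta):=\max_a\max\big\{|\theta^a|_\infty,\ N^{-1/2}|\nu^a\cdot\theta^a|\big\}.
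$$

\begin{proposition}\label{prop:clt}
Let $R$ and $\gamma$ be as in Theorem \ref{thm:clt}. With high probability, for all $u,\theta$ with $|u|,|\theta|\le R$,
$$
\Big|\big\langle e^{iu\cdot\bar S+i\sum_a\theta^a\cdot\bar\Delta^a}\big\rangle-\av{e^{iu\cdot\bar S}}\,e^{-\frac12\sum_j\theta_j\cdot\Gamma_j\theta_j}\Big|\le C\big(\delta_1(\theta)+N^{-1/2}\big)^\gamma .
$$
\end{proposition}

We first collect three elementary lemmas.

\begin{lemma}\label{lem:X}
For every $r\ge2$, every vector $u$ and every matrix $B$,
\begin{gather*}
\|u\cdot X\|_r\le C_r|u|,\qquad \|BX\|_r\le C_r\|B\|_F,\qquad \big\||X|-\sqrt{vN}\big\|_r\le C_r,\\
\big\|X^a\cdot BX^b-\av{X^a\cdot BX^b}\big\|_r\le C_r\|B\|_F .
\end{gather*}
The first two bounds also hold with $\bar S$ in place of $X$.
\end{lemma}

{\it Proof.} The first bound is \eqref{PIr}. The second follows by applying the first to the rows of $B$ and using Minkowski's inequality. The third holds because $|X|$ is a $K$-Lipschitz function of $S$ with $\av{|X|^2}=vN$. The last one follows from \eqref{PIr} and the second. \qed

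Let $H_k$ be the orthonormal Hermite polynomials. The function $z\mapsto\rho_{h,v}(\sqrt vz)$ is the orthogonal projection of $z\mapsto\sigma(h+\sqrt vz)$ onto the degrees $k\ge2$. Thus
\begin{equation}\label{herm}
\rho_{h,v}(\sqrt vz)=\sum_{k\ge2}c_kH_k(z),\qquad\sum_kkc_k^2\le K^2v,
\end{equation}
and consequently
\begin{equation}\label{Gam}
\Gamma^{ab}(h,V)=\sum_{k\ge2}c^a_kc^b_k\,\varrho^k,\qquad\varrho:=\frac{V^{ab}}{(V^{aa}V^{bb})^{1/2}}.
\end{equation}
By \eqref{herm}, this series is $C$-Lipschitz in $\varrho\in[-1,1]$ when $V$ is bounded.

\begin{lemma}\label{lem:coef}
For variances in $[v_0/4,C]$ and arbitrary shifts, the functions $\kappa,\nu,\Gamma$ are bounded, the functions $\mu,\kappa,\nu,\Gamma$ are Lipschitz, and $|\rho_{h,v}(t)|\le C(1+|t|)$. Moreover, for $v\in[v_0/2,C]$ and all $s\ge0$,
\begin{equation}\label{taylor}
\big|\mu(h,s)-\mu(h,v)-\tfrac12\nu(h,v)(s-v)\big|\le C(s-v)^2 .
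\end{equation}
These bounds use only that $\sigma$ is $K$-Lipschitz.
\end{lemma}

{\it Proof.} Subtracting the constant $\sigma(h)$ from $\sigma$ does not change $\kappa$, $\nu$ or $\rho$. This gives the upper bounds. The map $(h,v)\mapsto\sigma(h+\sqrt v\zeta)\in L^2$ is Lipschitz in the given range. Hence so are $\mu,\kappa,\nu$ and the sequence $(c_k)\in\ell^2$, and the claim for $\Gamma$ follows from \eqref{Gam}. By the heat equation $\partial_s\mu=\nu/2$, and the definition of $\nu$ gives $|\partial_s\nu|\le Cs^{-3/2}$. This proves \eqref{taylor} for $s\ge v_0/4$. For smaller $s$, the left side is bounded and $(s-v)^2\ge c$. \qed

The shifts $h$ depend on $G$, and we need a weight matrix that is independent of them. Let $P$ be the orthogonal projection onto the span of the $q$ vectors $A^a\av S$. Let $G'$ be an independent copy of $G$, and set
$$
W:=G(I-P)+G'P,
$$
with rows $w_i$. The shifts are functions of $GP$. The matrix $W$ is independent of $GP$ and has the same law as $G$. Since $G-W=(G-G')P$,
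\begin{equation}\label{GW}
|g_i-w_i|=\cO(N^{-1/2}),\qquad \P(\|G-W\|_F>C)\le e^{-N}.
\end{equation}
We write $\E_W$ for the expectation over $W$ with $GP$ fixed.

\begin{lemma}\label{lem:row}
Let $f:\R\to\R$ be $\Lambda$-Lipschitz; it may depend on $GP$. Then
$$
\av{f(w_i\cdot X)}-\E_\zeta f(\sqrt v\zeta)=\cO(\Lambda N^{-1/2})
$$
conditionally on $GP$, with uniform constants. Without the conditioning, the same holds with $g_i$ in place of $w_i$.
\end{lemma}

{\it Proof.} By Lemma \ref{lem:X}, the map $w\mapsto\av{f(w\cdot X)}$ is $C\Lambda$-Lipschitz. At $w_i$ it is therefore within $\cO(\Lambda N^{-1/2})$ of its mean $\av{\E_\zeta f(N^{-1/2}|X|\zeta)}$. By Lemma \ref{lem:X} again, this mean is within $C\Lambda N^{-1/2}$ of $\E_\zeta f(\sqrt v\zeta)$. The statement for $g_i$ follows from \eqref{GW}. \qed

{\it Proof of Theorem \ref{thm:cov}.} Let
$$
\cD_\ell:=\|\Omega_\ell-\Omega^\lin_\ell\|_F+|m_\ell-m^\lin_\ell|,
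$$
and let $\cE_\ell$ be the event that $V^{aa}_j\ge v_0$ for all $a$ and all $j\le\ell$. This event is determined by $G_1,\dots,G_{\ell-1}$. We show by induction that ${\bf 1}_{\cE_\ell}\cD_\ell=\cO(1)$, starting from $\cD_0=0$. The Lipschitz property of the activations, together with $|\kappa|\le K$ and $\Gamma^{aa}\le K^2V^{aa}$, gives the crude bound $\cD_\ell\le CN\prod_j(1+\|G_j\|)^C$ on $\cE_\ell$. We may thus restrict to any event that holds with high probability on $\cE_\ell$.

Condition on $G_1,\dots,G_{\ell-1}$ and use \eqref{exact} with $S=S_{\ell-1}$ and the data of layer $\ell$. Coefficients with the subscript $\ell$ belong to the linear network, and those without it are the ones defined from \eqref{exact}. By \eqref{hV},
$$
|V^{ab}-V^{ab}_\ell|\le CN^{-1/2}\cD_{\ell-1},\qquad h^a_i-h^a_{\ell,i}=g_i\cdot A^a(m_{\ell-1}-m^\lin_{\ell-1}).
$$
With high probability on $\cE_\ell$ we therefore have $v^a\ge v_0/2$, as well as $\|G_j\|\le K_1$ for $j<\ell$. We restrict to this event. Then $S_{\ell-1}$ is a $C$-Lipschitz function of $x$ and $\|\Omega^\lin_{\ell-1}\|\le C$. In particular, the results of this section apply with uniform constants. Since $g_i$ is independent of the earlier weights, Lemma \ref{lem:coef} and the induction hypothesis give
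\begin{equation}\label{coefdiff}
|\mu^a_i-\mu^a_{\ell,i}|+|\kappa^a_i-\kappa^a_{\ell,i}|+|\nu^a_i-\nu^a_{\ell,i}|+\|\Gamma_i-\Gamma_{\ell,i}\|=\cO(N^{-1/2}).
\end{equation}
Let $B$ be the block column with blocks $I,D^1GA^1,\dots,D^qGA^q$, and let $B^\lin$ be the same matrix formed with the $D^a_\ell$. Both have operator norm $\cO(1)$, and $\|B-B^\lin\|_F=\cO(1)$ by \eqref{coefdiff}. From \eqref{dec} and \eqref{linnet},
$$
\bar S_\ell=B\bar S_{\ell-1}+(0,\bar\Delta^1,\dots,\bar\Delta^q),\qquad
\bar S^\lin_\ell=B^\lin\bar S^\lin_{\ell-1}+(0,Z^1_\ell,\dots,Z^q_\ell).
$$
We compare the covariances term by term in Frobenius norm. The difference of $B\Omega_{\ell-1}B^T$ and $B^\lin\Omega^\lin_{\ell-1}(B^\lin)^T$ is $\cO(1)$ by the induction hypothesis. The cross terms vanish in the linear network, and they are $\cO(1)$ in the true one by Proposition \ref{prop:cov}. The covariances of $\Delta$ and $Z_\ell$ differ by $\cO(1)$ by Proposition \ref{prop:cov} and \eqref{coefdiff}. The same two estimates give $|\av{Y^a_\ell}-\mu^a_\ell|\le|\mu^a-\mu^a_\ell|+|\av{\Delta^a}|=\cO(1)$. This closes the induction. \qed

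{\it Proof of Theorem \ref{thm:clt}.} We use induction on $L$, for all $R$ at once; the case $L=0$ is trivial. We may assume that $\delta(\theta)\le1$. Keep the notation of the previous proof with $\ell=L$, and fix a small $\e>0$. With high probability on $\cE$ we have $\|G_L\|\le K_1$, and the left side of \eqref{coefdiff} is at most $N^{-1/2+\e}$ for all $i$ and $a$. The vector $\theta'$ from \eqref{back} then satisfies $|\theta'|\le CR$ and $\delta(\theta')\le\delta(\theta)$. Moreover,
$$
\Big\|\theta\cdot\bar S_L-\theta'\cdot\bar S_{L-1}-\sum_a\theta^a_L\cdot\bar\Delta^a\Big\|_2\le CN^{-1/2+\e},\qquad
\delta_1(\theta_L)\le\delta(\theta)+CN^{-1/2+\e}.
$$
Apply Proposition \ref{prop:clt} with $u=\theta'$ and an admissible exponent larger than $\gamma$. This choice of $u$ depends on $G_L$, which is allowed since the proposition is uniform in $u$. Replacing $\Gamma_j$ by $\Gamma_{L,j}$ and taking $\e$ small, we find
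$$
\av{e^{i\theta\cdot\bar S_L}}=\av{e^{i\theta'\cdot\bar S_{L-1}}}\,e^{-\frac12\sum_j\theta_{L,j}\cdot\Gamma_{L,j}\theta_{L,j}}+O\big((\delta(\theta)+N^{-1/2})^\gamma\big).
$$
For the linear network this identity holds without error. The induction hypothesis, applied to $\theta'$, finishes the proof. \qed

\noindent
{\bf Remark.} In \cite{SDCL} there are no biases, and the input and all layers are assumed to be centered. The recursion there uses zero shifts and has $\Gamma^{ab}+\mu^a\mu^b$ in place of $\Gamma^{ab}$. For odd activations it coincides with ours. In general, the induction above applies to it as well: the exact shifts in \eqref{exact} vanish, and the vector $\mu^a=-\av{\Delta^a}$ has equal entries and norm $\cO(1)$, so that $\mu^a_i\mu^b_i=\cO(N^{-1})$.

\section{Moment estimates for the residuals}\label{sec:mom}

In this section we prove Proposition \ref{prop:cov}. We will use the inequality
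\begin{equation}\label{bessel}
\|\Cov(U,U')\|_F^2\le\av{|U|^2}\,\|\Cov(U')\|
\end{equation}
for random vectors $U,U'$. It follows by summing $|\Cov(U_j,U')|^2\le\av{U_j^2}\|\Cov(U')\|$ over $j$. The next lemma reduces all moments to the second one.

\begin{lemma}\label{lem:chaos}
Let $F=\cO(N)$ be a function of a standard Gaussian vector with values in a Euclidean space. Let $F_{\ge m}$ be the part of its Hermite expansion of total degree at least $m$. If $\E|F_{\ge m}|^2\le C_mN^{1-m/2}$ for every $m$, then $F=\cO\big((\E|F|^2)^{1/2}+N^{-1}\big)$.
\end{lemma}

{\it Proof.} Fix $r\ge2$ and an integer $m\ge8r$. Hypercontractivity in each coordinate and Minkowski's inequality give $F-F_{\ge m}=\cO((\E|F|^2)^{1/2})$. In particular $F_{\ge m}=\cO(N)$. Hence
$$
\E|F_{\ge m}|^r\le\big(\E|F_{\ge m}|^2\big)^{1/2}\big(\E|F_{\ge m}|^{2r-2}\big)^{1/2}\le CN^{1/2-m/4+r-1}\le CN^{-r}.
$$
\qed

{\it Proof of Proposition \ref{prop:cov}.}

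\medskip\noindent
Step 1. {\it Projection onto a sphere.} Let $e:=X/|X|$, with any fixed unit vector if $X=0$, and set
$$
\wh X:=\sqrt{vN}\,e,\qquad\wh\Delta_i:=\rho_i(w_i\cdot\wh X),\qquad U:=\Delta-\wh\Delta .
$$
By Lemma \ref{lem:X},
\begin{equation}\label{Xhat}
\|X-\wh X\|_r\le C_r,\qquad\|u\cdot\wh X\|_r\le C_r|u|.
\end{equation}
The $\rho_i$ are $2K$-Lipschitz, so \eqref{GW} gives
$$
\av{|U|^2}\le C\|G-W\|_F^2+C\|W\|^2=\cO(1).
$$
By the Poincar\'e inequality, $\|\Cov(S)\|\le C$ and $\|\Cov(\Delta)\|\le C\|G\|^2$. Trivially $\|\Cov(U)\|\le\av{|U|^2}$. By \eqref{bessel}, the matrices $\Cov(U^a,S)$, $\Cov(U^a,\Delta^b)$ and $\Cov(U^a,U^b)$ thus have Frobenius norm $\cO(1)$. It is therefore enough to prove the proposition for $\wh\Delta$. We condition on $GP$ and show that
\begin{align}
\av{\wh\Delta_i}&=\cO(N^{-1/2}),&\av{\wh\Delta^a_i\wh\Delta^b_i}-\Gamma^{ab}_i&=\cO(N^{-1/2}),\label{four1}\\
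|\av{\wh\Delta_i\bar S}|&=\cO(N^{-1/2}),&\av{\wh\Delta^a_i\wh\Delta^b_j}&=\cO(N^{-1}),\quad i\ne j.\label{four2}
\end{align}
Summing the squares of these bounds gives the result.

The vectors $z_i:=\sqrt Nw_i$ are independent and standard Gaussian. By \eqref{herm},
\begin{equation}\label{exp}
\wh\Delta_i=\sum_{k\ge2}c_{ik}H_k(z_i\cdot e),\qquad\sum_kkc_{ik}^2\le C.
\end{equation}
For unit vectors $e,e'$, the function $H_k(z\cdot e)$ has pure Hermite degree $k$ in $z$, and $\E H_k(z\cdot e)H_k(z\cdot e')=(e\cdot e')^k$.

\medskip\noindent
Step 2. {\it Proof of \eqref{four1}.} The quantity $\av{\wh\Delta_i}$ has mean zero by \eqref{exp}, and it is $C$-Lipschitz in $w_i$ by \eqref{Xhat}. This gives the first bound. Similarly, $\av{\wh\Delta^a_i\wh\Delta^b_i}$ has local Lipschitz constant at most $C(1+|w_i|)$. It is therefore within $\cO(N^{-1/2})$ of its mean, which equals $\av{\sum_kc^a_{ik}c^b_{ik}(e^a\cdot e^b)^k}$. By Lemma \ref{lem:X} and \eqref{Xhat}, $\|\wh X^a\cdot\wh X^b-NV^{ab}\|_2\le C\sqrt N$. This means that $\|e^a\cdot e^b-\varrho\|_2\le CN^{-1/2}$, with $\varrho$ as in \eqref{Gam}. The second bound follows since the series \eqref{Gam} is Lipschitz in $\varrho$.

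\medskip\noindent
Step 3. {\it Proof of \eqref{four2}.} Let a prime denote an independent copy of the input, also included in $\av\cdot$. Conditioning on this copy and using \eqref{Xhat} and Lemma \ref{lem:X}, we get
\begin{equation}\label{overlap}
\|e\cdot e'\|_r\le C_rN^{-1/2},\qquad\|\bar S\cdot\bar S'\|_r\le C_rN^{1/2}.
\end{equation}
For $i\ne j$, the component of $\av{\wh\Delta^a_i\wh\Delta^b_j}$ of degree $k$ in $z_i$ and degree $l$ in $z_j$ has second moment
$$
(c^a_{ik})^2(c^b_{jl})^2\big\langle(e^a\cdot e^{a\prime})^k(e^b\cdot e^{b\prime})^l\big\rangle .
$$
Since $|e\cdot e'|\le1$, the sum over $k+l\ge m$ is at most $C_mN^{-m/2}$ by \eqref{overlap}. Only terms with $k,l\ge2$ occur, so the full second moment is at most $CN^{-2}$. Lemma \ref{lem:chaos} gives the second bound in \eqref{four2}.

The component of degree $k$ of the vector $\av{\wh\Delta_i\bar S}$ has second moment
$$
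c_{ik}^2\,\big\langle(e\cdot e')^k\,\bar S\cdot\bar S'\big\rangle .
$$
By \eqref{overlap}, the sum over $k\ge m$ is at most $C_mN^{(1-m)/2}$. For $m=3$ this is $C/N$, as required. The term $k=2$ needs an additional cancellation. Let $\|B\|_F=1$, and use the identity
$$
vN\,e\cdot Be=X\cdot BX+(e\cdot Be)(vN-|X|^2).
$$
We have $|\av{X\cdot BX}|\le\|\Cov(X)\|_F\le C\sqrt N$ and $|e\cdot Be|\le1$. By Lemma \ref{lem:X}, the right side has $L^4$ norm at most $C\sqrt N$, so $\|e\cdot Be\|_4\le CN^{-1/2}$. With this information, the last term of the identity has $L^2$ norm at most $C$. Since also $\Var(X\cdot BX)\le C$, we obtain $\Var(e\cdot Be)\le CN^{-2}$. In other words $\|\Cov(e\otimes e)\|\le CN^{-2}$, and \eqref{bessel} yields
\begin{equation}\label{third}
\big\langle(e\cdot e')^2\,\bar S\cdot\bar S'\big\rangle=\|\Cov(\bar S,e\otimes e)\|_F^2\le CN^{-2}\av{|\bar S|^2}\le\frac CN .
\end{equation}
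Thus $\E_W|\av{\wh\Delta_i\bar S}|^2\le C/N$, and Lemma \ref{lem:chaos} gives the first bound in \eqref{four2}. In both applications of that lemma, the hypothesis $F=\cO(N)$ follows from $\|\wh\Delta_i\|_2\le C(1+|w_i|)$. \qed

\section{Central limit theorem for the residuals}\label{sec:clt}

It remains to prove Proposition \ref{prop:clt}. Fix a small $\e>0$. For a parameter $\delta\in[N^{-1/2},1]$, put
$$
\wt\delta:=\delta^{1-\e},\qquad\mathcal I:=\{(u,\theta):\ |u|,|\theta|\le R,\ \delta_1(\theta)\le\delta\}.
$$
The set $\mathcal I$ depends on the weights only through $GP$. Any quantity that is $\cO(N^{-1/2})$ is at most $\wt\delta$ with high probability.

Let $\sigma_\eta$ be the convolution of $\sigma$ with a fixed smooth probability density on $[-1,1]$, rescaled to $[-\eta,\eta]$. Then
$$
|\sigma_\eta-\sigma|\le K\eta,\qquad|\sigma_\eta'|\le K,\qquad|\sigma_\eta''|\le\Lambda,
$$
with $\Lambda=C/\eta$. We choose $\eta=\wt\delta^{1/2}$. If the activations are $C^2$ with $|\sigma''|\le K$, which we call the {\it smooth case}, we take instead $\eta=0$, $\sigma_\eta=\sigma$ and $\Lambda=K$. Write $f^a_i(t):=\sigma^a_\eta(h^a_i+t)$. For a vector $w$, define
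\begin{equation}\label{Q}
k^a_i(w):=\av{(f^a_i)'(w\cdot X^a)},\qquad
Q^a_i(w):=f^a_i(w\cdot X^a)-\av{f^a_i(w\cdot X^a)}-k^a_i(w)\,w\cdot X^a .
\end{equation}
For a matrix $M$ with rows $M_i$, let
$$
Q_\theta(M):=\sum_{a,i}\theta^a_iQ^a_i(M_i),\qquad\cM:=\{M:\ \|M\|\le K_1\}.
$$
The shifts $h$ are held fixed when $M$ varies. The following lemma is the key estimate.

\begin{lemma}\label{lem:lip}
For all $M,M'\in\cM$ and all $\theta$, we have $\|Q_\theta(M)\|_2\le C|\theta|$ and
\begin{equation}\label{lip}
\|Q_\theta(M)-Q_\theta(M')\|_2\le C\Lambda\,|\theta|_\infty\|M-M'\|_F .
\end{equation}
\end{lemma}

{\it Proof.} We may consider one value of $a$. The first bound holds because $Q_\theta(M)$ is a centered $C|\theta|$-Lipschitz function of $S$. Since $\cM$ is convex, for \eqref{lip} it suffices to bound the derivative at $M\in\cM$ in a direction $B$, with rows $B_i$. We omit the arguments $M_i\cdot X$ of $f_i',f_i''$ and the argument $M_i$ of $k_i$. The derivative equals $\bar J_1-J_2$, where
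$$
J_1=\sum_i\theta_i(f_i'-k_i)\,B_i\cdot X,\qquad J_2=\sum_i\theta_i\av{f_i''\,B_i\cdot X}\,M_i\cdot X .
$$
Since $|\av{f_i''B_i\cdot X}|\le C\Lambda|B_i|$ and $\|M\|\le K_1$, Lemma \ref{lem:X} gives $\|J_2\|_2\le C\Lambda|\theta|_\infty\|B\|_F$.

We bound $\Var J_1$ by the Poincar\'e inequality. The gradient of $J_1$ with respect to $X$ is
\begin{equation}\label{grad}
\sum_i\theta_if_i''\,(B_i\cdot X)\,M_i+\sum_i\theta_i(f_i'-k_i)\,B_i .
\end{equation}
The first sum has norm at most $K_1\Lambda|\theta|_\infty|BX|$, which has the required size in $L^2$. The $j$-th coordinate of the second sum is $\sum_i\theta_iB_{ij}(f_i'-k_i)$. It is centered, by the definition of $k_i$. Its own gradient is $\sum_i\theta_iB_{ij}f_i''M_i$, so a second application of the Poincar\'e inequality gives
$$
\Big\|\sum_i\theta_iB_{ij}(f_i'-k_i)\Big\|_2^2\le C\Lambda^2|\theta|_\infty^2\sum_iB_{ij}^2 .
$$
Summing over $j$, we see that \eqref{grad} has $L^2$ norm at most $C\Lambda|\theta|_\infty\|B\|_F$. This proves \eqref{lip}. \qed

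Gaussian integration by parts gives $\E_\zeta f_i'(\sqrt v\zeta)=\kappa_i+O(\eta)$. Hence Lemma \ref{lem:row} shows that, for $w=w_i$ and for $w=g_i$,
\begin{equation}\label{kk}
k_i(w)=\kappa_i+O(\eta)+\cO(\Lambda N^{-1/2}),\qquad\av{f_i(w\cdot X)}=\mu_i+O(\eta)+\cO(N^{-1/2}).
\end{equation}
For $w=w_i$ these bounds hold conditionally on $GP$. We use them first to compare $Q_\theta(G)$ with the residuals.

\begin{lemma}\label{lem:smooth}
With high probability, for all $\theta$ with $|\theta|\le R$,
$$
\Big\|\sum_a\theta^a\cdot\bar\Delta^a-Q_\theta(G)\Big\|_2\le C\wt\delta^{1/4}.
$$
In the smooth case the bound is $C\wt\delta$.
\end{lemma}

{\it Proof.} Consider one value of $a$, and assume that $G\in\cM$. With $\tau_i:=(\sigma-\sigma_\eta)(h_i+g_i\cdot X)$ we have
$$
\bar\Delta_i-Q_i(g_i)=\bar\tau_i+(k_i(g_i)-\kappa_i)\,g_i\cdot X .
$$
By \eqref{kk}, $\max_i|k_i(g_i)-\kappa_i|\le C(\eta+\Lambda\wt\delta)$ with high probability. The second terms therefore contribute at most $C(\eta+\Lambda\wt\delta)$ to the $L^2$ norm. This settles the smooth case, where $\tau_i=0$.

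In the general case, let $\mathfrak m$ be the total variation measure of $\sigma'$, and define
$$
\chi(t):=\int\min\big\{1,\,(2-|t-s|/\eta)_+\big\}\,\mathfrak m({\rm d}s).
$$
Intervals of length one have $\mathfrak m$-measure at most $K$. Hence $\chi$ is $C/\eta$-Lipschitz, and its integral over any such interval is at most $C\eta$. In particular $\E_\zeta\chi(h_i+\sqrt v\zeta)\le C\eta$. By Lemma \ref{lem:row}, with high probability
$$
\max_i\av{\chi(h_i+g_i\cdot X)}\le C(\eta+\wt\delta/\eta)\le C\wt\delta^{1/2}.
$$
For $0<\eta'<\eta$, both $\sigma'_{\eta'}(t)$ and $\sigma'_\eta(t)$ are averages of $\sigma'$ over $[t-\eta,t+\eta]$. Thus $|\sigma'_{\eta'}-\sigma'_\eta|^2\le2K\chi$. Apply the Poincar\'e inequality to $\sum_i\theta_i(\sigma_{\eta'}-\sigma_\eta)(h_i+g_i\cdot X)$ and let $\eta'\to0$. This gives
$$
\Var\sum_i\theta_i\tau_i\le C\sum_i\theta_i^2\av{\chi(h_i+g_i\cdot X)}\le C\wt\delta^{1/2},
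$$
which completes the proof. \qed

Next we average over the weights. Set
$$
\Psi_{u,\theta}(M):=\big\langle e^{iu\cdot\bar S+iQ_\theta(M)}\big\rangle,\qquad
\Psi^0_{u,\theta}:=\av{e^{iu\cdot\bar S}}\,e^{-\frac12\sum_j\theta_j\cdot\Gamma_j\theta_j}.
$$

\begin{lemma}\label{lem:mean}
For every value of $GP$ and every $(u,\theta)\in\mathcal I$,
$$
|\E_W\Psi_{u,\theta}(W)-\Psi^0_{u,\theta}|\le C(\eta+\Lambda\delta).
$$
\end{lemma}

{\it Proof.} We exchange $\E_W$ and $\av\cdot$. For a fixed value of $S$, the variable $Q_\theta(W)$ is a sum of independent terms, one for each row of $W$. Let $\wt V^{ab}:=X^a\cdot X^b/N$ and $s^a:=\wt V^{aa}$. The vector $(w_i\cdot X^a)_a$ has law $\mathcal N(0,\wt V)$. The quantity $\omega:=\max_{a,b}|\wt V^{ab}-V^{ab}|$ satisfies $\|\omega\|_r\le C_rN^{-1/2}$ by Lemma \ref{lem:X}.

We start with the mean of the sum. Let $\mu^\eta,\nu^\eta$ be the coefficients \eqref{coef} of $\sigma_\eta$. By Gaussian integration by parts,
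$$
\E_WQ_i(w_i)=\mu^\eta(h_i,s)-\av{\mu^\eta(h_i,s)}-\frac1NX\cdot\E_W\nabla k_i(w_i).
$$
The vector $\E_W\nabla k_i(w_i)$ does not depend on $S$ and has norm at most $C\Lambda$. So the last term has $L^2$ norm at most $C\Lambda/N$. We have $\av s=v$ and $\nu^\eta(h_i,v)=\nu_i+O(\eta)$. By \eqref{taylor}, the first two terms thus equal
$$
\tfrac12\nu_i(s-v)+O(\eta\omega+\omega^2+N^{-1}).
$$
Since $\sum_i|\theta_i|\le C\sqrt N$ and $|\nu^a\cdot\theta^a|\le\delta\sqrt N$, we conclude that
\begin{equation}\label{meanQ}
\big\langle|\E_WQ_\theta(W)|\big\rangle\le C(\delta+\eta+\Lambda N^{-1/2}).
\end{equation}

We turn to the fluctuations. The values of $S$ with $\omega>v_0/4$ have probability at most $C/N$ and can be neglected. For the other values, define
$$
\xi_i:=\sum_a\theta^a_i\,\rho^a_{h^a_i,s^a}(w_i\cdot X^a).
$$
Under $\E_W$ these variables are independent and centered, with variances $\theta_i\cdot\Gamma(h_i,\wt V)\theta_i$ and with $\E_W|\xi_i|^3\le C|\theta_i|^3$. Comparing \eqref{Q} with \eqref{coef}, and using \eqref{kk} and Lemma \ref{lem:coef}, we find
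$$
\E_W\big|Q_i(w_i)-\rho_{h_i,s}(w_i\cdot X)\big|^2\le C(\eta+\omega+\Lambda N^{-1/2})^2 .
$$
Variances of independent terms add, and $|\theta|\le R$. Therefore
\begin{equation}\label{fluct}
\E_W\Big|Q_\theta(W)-\E_WQ_\theta(W)-\sum_j\xi_j\Big|^2\le C(\eta+\omega+\Lambda N^{-1/2})^2 .
\end{equation}
Finally, Lyapunov's estimate for the characteristic function and Lemma \ref{lem:coef} give
\begin{equation}\label{lyap}
\Big|\E_We^{i\sum_j\xi_j}-e^{-\frac12\sum_j\theta_j\cdot\Gamma_j\theta_j}\Big|\le C\sum_j|\theta_j|^3+C\omega\le C(\delta+\omega).
\end{equation}
Combine \eqref{meanQ}--\eqref{lyap}, multiply by $e^{iu\cdot\bar S}$ and average over $S$. Since $\delta\ge N^{-1/2}$ and $\Lambda\ge1$, the lemma follows. \qed

{\it Proof of Proposition \ref{prop:clt}.} Condition on $GP$ and fix $(u,\theta)\in\mathcal I$. By Lemma \ref{lem:lip}, the function $\Psi_{u,\theta}$ is $C\Lambda\delta$-Lipschitz on $\cM$. Extend its real and imaginary parts to all matrices, with the same Lipschitz constant and with values in $[-1,1]$. This changes the expectation by at most $Ce^{-N}$. The entries of $W$ have variance $1/N$, so Gaussian concentration gives
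$$
\P_W\Big(W\in\cM,\ |\Psi_{u,\theta}(W)-\E_W\Psi_{u,\theta}(W)|\ge t+Ce^{-N}\Big)\le4\exp\Big(-\frac{cNt^2}{\Lambda^2\delta^2}\Big).
$$
The set $\mathcal I$ contains a $\delta$-net with at most $\exp(CN\log(2/\delta))$ points. Take $t=C'\Lambda\delta\sqrt{\log(2/\delta)}$ with $C'$ large; then $t\le C\Lambda\wt\delta$. By a union bound, the probability that such a deviation occurs at some point of the net is at most $e^{-N}$. For $W\in\cM$, both $\Psi_{u,\theta}(W)$ and $\Psi^0_{u,\theta}$ are $C$-Lipschitz in $(u,\theta)$; for the former this follows from the first bound in Lemma \ref{lem:lip}. Together with Lemma \ref{lem:mean}, this shows that with high probability
$$
\sup_{(u,\theta)\in\mathcal I}|\Psi_{u,\theta}(W)-\Psi^0_{u,\theta}|\le C(\eta+\Lambda\wt\delta).
$$
By \eqref{lip} and \eqref{GW}, the same bound holds with $G$ in place of $W$. Its right side is at most $C\wt\delta^{1/2}$ in general, and at most $C\wt\delta$ in the smooth case. Lemma \ref{lem:smooth} now allows us to replace $Q_\theta(G)$ by $\sum_a\theta^a\cdot\bar\Delta^a$. With high probability, the left side in Proposition \ref{prop:clt} is thus at most $C\delta^{(1-\e)/4}$ on all of $\mathcal I$, and at most $C\delta^{1-\e}$ in the smooth case.

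All constants are independent of $\delta$. A union bound over the $O(\log N)$ dyadic values of $\delta$ in $[N^{-1/2},1]$ covers every $\theta$ with $\delta_1(\theta)\le1$, and for the other $\theta$ the claim is trivial. Choosing $\e$ small in terms of $\gamma$ completes the proof. \qed

\end{document}
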